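\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Main Theorem 1}
\newtheorem*{thmB}{Main Theorem 2}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
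\newcommand{\sfi}{\mathsf i}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sq}{\mathsf q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\relcoh}{H^{\mathsf{rel},0}_\infty}

\title[Categories $\mathcal O$ for hook-type $\mathcal W$-superalgebras]{Correspondences of categories $\mathcal O$ for hook-type $\mathcal W$-algebras and $\mathcal W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hook-type $\W$-algebra of $\sll_{n+m}$ and its Feigin--Frenkel type dual, a $\W$-superalgebra of $\sll_{n+m|m}$, both contain affine $\gl_m$. At every irrational level we prove that their categories of modules on which affine $\gl_m$ acts through category $\cO$ are equivalent, weight class by weight class, for arbitrary complex weights. These categories contain all highest weight modules. The equivalence preserves branching functions and the logarithmic intertwining operators with one integrable insertion. We deduce it from a periodicity theorem for affine category $\cO$ as a braided module category, and it holds for the convolution of any vertex superalgebra with integrable $\gl_m$-symmetry. As an application, category $\cO$ of affine $\sll_{m+1}$ embeds into the lower bounded modules of the dual $\W$-superalgebra, with explicit characters.
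\end{abstract}

\maketitle

\section{Introduction}

Let $n,m\geq1$ and $\psi\in\C\setminus\{0\}$. Quantum Hamiltonian reduction along hook-shaped nilpotent elements gives two vertex superalgebras
\[
\W^+=\W^{\psi-n-m}(\sll_{n+m},f_{n,1^m}),\qquad
\W^-=\W^{\frac1\psi-n}(\sll_{n+m|m},f_{n+m|1^m}).
\]
Each contains an affine vertex algebra of $\gl_m$. Gaiotto and Rap\v c\'ak \cite{GR} predicted that the two commutants are isomorphic, which generalizes Feigin--Frenkel duality, and Creutzig and Linshaw \cite{CL} proved it. One would like to use this duality to compare representations.

For $m=1$ this was done by Creutzig, Genra, Nakatsuka and Sato \cite{CGNS}, extending the work of Feigin, Semikhatov and Tipunin on affine $\sll_2$ and the $\mathcal N=2$ algebra \cite{FST}. They obtain an equivalence of module categories for every class of Heisenberg weights in $\C/\Z$, compatible with intertwining operators, and they pose the problem of passing to higher rank.

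For the algebras themselves this problem was solved by Creutzig, Linshaw, Nakatsuka and Sato \cite{CLNS}. At irrational level, $\W^-$ is the \emph{convolution} of $\W^+$, that is, its relative semi-infinite cohomology against the kernel vertex algebra of \cite{CG,Mo}. For modules, block-wise equivalences are expected in general \cite[\S1.2]{CMY}. To our knowledge they have been established only when the affine subalgebra is a Heisenberg algebra \cite{CGNS,FN}.

Cohomology against the kernel algebra is suited to modules that are sums of Weyl modules for affine $\gl_m$. Their weights form a discrete set, and a general highest weight module of $\W^\pm$ is not of this kind. It restricts to the affine category $\cO$, where the weights are arbitrary and complete reducibility fails. We prove the expected equivalence for all such modules in type $A$ at irrational level.

\subsection{Results}
From now on $m\geq2$ and $\g=\gl_m$. By a \emph{level} we mean a pair $(h,s)$ with $h\notin\Q$ and $h+ms\neq0$. It prescribes that $\sll_m$ has level $1/h-m$ and that the current of the identity matrix has norm $m/(h+ms)$. For $\psi\notin\Q$, the subalgebra of $\W^+$ has level $(h,s)$ and that of $\W^-$ has level $(h+1,s)$, where
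\begin{equation}\label{hooklevel}
h=\frac1{\psi-1},\qquad h+ms=\frac{n+m}{n\psi-n-m}.
\end{equation}
More generally, fix $r\in\Z$ such that $(h+r,s)$ is a level. A prime will indicate an object at this shifted level.

For a weight $\mu\in\C^m$ put $|\mu|=\sum_i\mu_i$ and
\[
\ell_i(\mu)=h(\mu_i+1-i)+s|\mu|.
\]
Call $\mu$ \emph{reduced} if every difference $\ell_i(\mu)-\ell_j(\mu)$ that lies in $\Z+h\Z$ lies in $\Z$. Every coset in $\C^m/\Z^m$ contains reduced weights. The equations
\begin{equation}\label{match}
\ell_i'(\mu')=\ell_i(\mu)\qquad(1\leq i\leq m)
\end{equation}
define a bijection $\mu\mapsto\mu'$ between the reduced weights at the two levels. For $m=1$ this would be the rescaling of Heisenberg weights in \cite{CGNS}.

Let $\cO_\mu$ be the category of finite length weight modules of $\widehat\g$ whose composition factors are simple highest weight modules with highest weight in $\mu+\Z^m$. Let $\cO_\mu(\W^\pm)$ be the category of weak $\W^\pm$-modules that are unions of $\widehat\g$-submodules in $\cO_\mu$. It contains all highest weight modules with weights in $\mu+\Z^m$. No grading or lower bound is imposed. A module is \emph{integrable} if it is a sum of Weyl modules induced from finite dimensional $GL_m$-modules.

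\begin{thmA}
Let $\psi\notin\Q$ and $r=1$, and let $\mu$ be reduced.
\begin{enumerate}
\item There is an equivalence of abelian categories
\[
\cO_\mu(\W^+)\xrightarrow{\ \simeq\ }\cO_{\mu'}(\W^-),\qquad M\mapsto M'.
\]
Every coset in $\C^m/\Z^m$ occurs on each side.
\item The modules $M$ and $M'$ have the same branching functions with respect to the Verma modules of $\widehat\g$, whenever those of $M$ are defined.
\item For an integrable $\W^+$-module $M_1$ and $M_2,M_3\in\cO_\mu(\W^+)$, there is an isomorphism of superspaces of logarithmic intertwining operators
\[
I_{\W^+}\binom{M_3}{M_1\ M_2}\simeq I_{\W^-}\binom{M_3'}{M_1'\ M_2'}.
\]
\end{enumerate}
\end{thmA}

The same holds for any integrable vertex superalgebra and its convolution, see Theorem \ref{general} and Proposition \ref{BRST}. For $n=1$ we obtain a fully faithful functor from category $\cO$ of $\widehat\sll_{m+1}$ to lower bounded $\W^-$-modules, and explicit characters of the resulting simple modules (Corollary \ref{characters}).

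The main step concerns $\widehat\g$ alone. Let $\cC$ be the tensor category of integrable modules of finite length. It acts on $\cO_\mu$ by fusion, and moving $U\in\cC$ once around $M\in\cO_\mu$ gives an automorphism $\sigma_{U,M}$ of $U\bt M$. There is a known tensor equivalence $\Theta\colon\cC\to\cC'$, which is braided up to signs. Write $\MM(\nu)$ and $\LL(\nu)$ for the Verma module and the simple module of highest weight $\nu$.

\begin{thmB}
For reduced $\mu$ there is an equivalence $\Xi\colon\cO_\mu\to\cO'_{\mu'}$ of module categories over $\Theta$ such that $\Xi(\sigma_{U,M})=\sigma'_{\Theta U,\Xi M}$. For all $\beta\in\Z^m$ it satisfies $\Xi\LL(\mu+\beta)\simeq\LL'(\mu'+\beta)$, and $[\Xi\MM(\mu+\beta)]=[\MM'(\mu'+\beta)]$ in the Grothendieck group.
\end{thmB}

\subsection{Methods and earlier work}
That individual blocks at the two levels are equivalent follows from Fiebig's theorem \cite{Fi}. What is needed here is one equivalence for all blocks that respects fusion and monodromy. We construct it on the most singular Verma module $S$. All morphisms between the modules $U\bt S$ come from monodromy, and all relations among them are determined by the monodromy eigenvalues. The Riemann--Hilbert correspondence then transports the Jacobi identity from one level to the other. No tensor structure on modules of $\W^\pm$ or of their coset is used.

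Several ideas come from elsewhere. The action of $\cC$ on affine category $\cO$ was studied in \cite{Ya,VV,RSVV}. Morphisms generated by monodromy appear in \cite{OR,BBJ}. The induction in Lemma \ref{full} is modelled on the highest weight arguments for categorical actions in \cite{Ro}, and \cite{LW} proves a related uniqueness theorem. Formula \eqref{bubbles} is a form of the bubble series of \cite{BSW}. Recovering projectives from projective-injective objects goes back to Soergel \cite{So}. For integral weights, affine and quantum categories $\cO$ are compared in \cite{CF}.

\subsection{Outlook}
We do not treat rational levels or the orthosymplectic hook types. Irrationality makes the blocks of $\cO_\mu$ finite, and type $A$ provides the module $S$ and the Hecke relation. We also leave open intertwining operators among three non-integrable modules, which \cite{CGNS} handles for $m=1$.

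\subsection{Organization}
Section \ref{sec:fusion} sets up fusion and monodromy in category $\cO$. Main Theorem 2 is proved in Section \ref{sec:periodicity}. In Section \ref{sec:convolution} we lift it to vertex superalgebras and their modules. Section \ref{sec:hook} contains the proof of Main Theorem 1 and the character formula.

\section{Fusion products in category $\cO$}\label{sec:fusion}

\subsection{Category $\cO$}
Let $\mathfrak h\subset\g$ be the diagonal subalgebra, $\epsilon_i$ the standard basis of $\mathfrak h^*=\C^m$, and $\rho$ the Weyl vector. Put $\ee(x)=\exp(2\pi\sqrt{-1}x)$ and $q=\ee(h/2)$, which is not a root of unity. The Sugawara operator $L_0$ acts on a highest weight vector of weight $\nu$ by
\[
\Delta(\nu)=\tfrac h2(\nu|\nu+2\rho)+\tfrac s2|\nu|^2.
\]
In particular $\Delta(\nu+\epsilon_i)-\Delta(\nu)-\Delta(\epsilon_1)=\ell_i(\nu)$.

Fix a reduced weight $\mu$, and put $\ell_i=\ell_i(\mu)$ and $\tau_i=\ee(\ell_i)$. Then $\tau_i/\tau_j\in q^{2\Z}$ implies $\tau_i=\tau_j$. Let $W_\mu$ be the stabilizer of $(\tau_i)$ in the symmetric group. Write $i\prec j$ if $\ell_j-\ell_i\in\Z_{>0}$, or if $\ell_i=\ell_j$ and $i<j$. Call $\beta\in\Z^m$ \emph{dominant} if $\beta_i\geq\beta_j$ whenever $i\prec j$. By \eqref{match}, all these data and $q^2$ are the same for $\mu'$ at the shifted level.

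Vectors of weight $\mu+\beta$ are said to have \emph{degree} $|\beta|$. Every module in $\cO_\mu$ is a sum of submodules of fixed degree.

\begin{lemma}\label{blocks}
The blocks of $\cO_\mu$ correspond to the orbits of $W_\mu$ on $\Z^m$. Each is a highest weight category with the Verma modules $\MM(\mu+\beta)$ as standard objects. It has a unique indecomposable projective-injective object $I$. Its dominant Verma module $\MM$ is projective, satisfies $\dim\Hom(\MM,I)=1$, and fits in an exact sequence $0\to\MM\to I\to I^{\oplus j}$.
\end{lemma}

\begin{proof}
Grade modules by the semisimple part of $L_0$ and split off the Fock module of the center. This identifies the blocks with blocks for the Kac--Moody algebra $\widehat\sll_m$. The pairing of the $\rho$-shifted affine weight $\mu+\beta$ with the root $\epsilon_i-\epsilon_j+a\delta$ is
\[
\beta_i-\beta_j+(\ell_i-\ell_j+a)/h.
\]
It is an integer exactly when $a=\ell_j-\ell_i$, and the reflection then exchanges $\beta_i$ and $\beta_j$. So the integral Weyl group is $W_\mu$, with positive roots given by $\prec$.

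By \cite{Fi}, such a non-critical block depends only on the integral Coxeter system and its action on the highest weights. It is therefore equivalent to an integral block of the BGG category of a product of general linear Lie algebras. There the assertions are standard \cite{Hu,So}.
\end{proof}

In particular $S=\MM(\mu)$ is alone in its block, so it is simple, projective and injective.

The category $\cC$ is semisimple. Its simple objects are the Weyl modules $\VV_\lambda$ for dominant weights $\lambda$ of $GL_m$, and $\VV_\lambda$ has degree $|\lambda|$. By \cite{KL} and the theory of Fock modules, $\cC$ is the rigid braided tensor category of finite dimensional type one $U_q(\gl_m)$-modules, with the braiding of objects of degrees $d_1,d_2$ multiplied by $\ee(sd_1d_2/2)$. We write $\cR$ for the braiding, $\one=\VV_0$ and $F=\VV_{\epsilon_1}$.

\begin{lemma}[cf.~\cite{Mo}]\label{theta}
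There is a tensor equivalence $\Theta\colon\cC\to\cC'$ with $\Theta\VV_\lambda=\VV'_\lambda$ and $\Theta(\cR_{U_1,U_2})=(-1)^{rd_1d_2}\cR'_{\Theta U_1,\Theta U_2}$ for $U_i$ of degree $d_i$.
\end{lemma}

\begin{proof}
We have $q'=(-1)^rq$, so only odd $r$ needs proof. View the objects as comodules over the FRT Hopf algebra of
\[
R_q=q\sum_i e_{ii}\otimes e_{ii}+\sum_{i\neq j}e_{ii}\otimes e_{jj}+(q-q^{-1})\sum_{i<j}e_{ij}\otimes e_{ji}.
\]
Twisting by the bicharacter $(-1)^{\sum_{i<j}\lambda_i\nu_j}$ of the weight lattice changes the sign of the middle sum only. It thus turns $R_q$ into $-R_{-q}$, and it preserves characters.
\end{proof}

\subsection{Conformal blocks}
Let $U_1,\dots,U_k\in\cC$ have top spaces $E_1,\dots,E_k$, let $M,N\in\cO_\mu$, and let $N^*$ be the restricted dual of $N$. Put $A_k=\C[z_i^{\pm1},(z_i-z_j)^{-1}]$. Let $\cH=\cH(U_1,\dots,U_k;M,N)$ be the module of $\g[t^{\pm1}]$-coinvariants of
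\[
N^*\otimes E_1\otimes\cdots\otimes E_k\otimes M\otimes A_k,
\]
where $xt^j$ acts on $E_i$ by $z_i^jx$. A \emph{correlator} with values in an $A_k$-module $R$ is an $A_k$-linear map $\cH\to R$. The Ward identities extend it uniquely from the $E_i$ to the $U_i$. The operators $L_{-1}$ on the $U_i$ define the flat Knizhnik--Zamolodchikov connection on $\cH$.

\begin{lemma}\label{bundle}
The module $\cH$ is a vector bundle with a regular singular connection. It is right exact in $M$ and in $N^*$. It is exact in both variables on modules $M$ with a Verma flag and $N$ with a dual Verma flag. For $M=\MM(\nu)$ and $N$ dual to $\MM(\eta)$, its rank is the dimension of the weight space $(E_1\otimes\cdots\otimes E_k)[\eta-\nu]$.
\end{lemma}

\begin{proof}
In the last case $N^*\otimes M$ is induced from a character of $\mathfrak h$. It is therefore projective among $\mathfrak h$-semisimple $\g[t^{\pm1}]$-modules, which gives the rank and the exactness. The connection is then the trigonometric Knizhnik--Zamolodchikov connection, which has logarithmic poles.

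In general $M$ is a quotient of a projective object and $N$ embeds in an injective one. So $\cH$ is a quotient of an iterated extension of the bundles just described. A coherent sheaf with flat connection is locally free, and regularity passes to extensions and quotients \cite{De}.
\end{proof}

For $k=1$, flat correlators on a branch are the logarithmic intertwining operators of type $\binom N{U\ M}$ \cite{HLZ}. The next result is of the kind proved in \cite[Proposition 8.7]{RSVV}. We include the argument for the form that we need.

\begin{proposition}\label{fusion}
\begin{enumerate}
\item For $U\in\cC$ and $M\in\cO_\mu$ there is an object $U\bt M\in\cO_\mu$ with a universal logarithmic intertwining operator $\cY_{U,M}$. If $U$ has top space $E$, then $U\bt\MM(\nu)$ has a Verma flag in which $\MM(\eta)$ occurs $\dim E[\eta-\nu]$ times.
\item For each bracketing $B$ of $U_1\bt\cdots\bt U_k\bt M$, composing universal intertwining operators identifies $\Hom(B,N)$ with the flat correlators on the region $z_1>\dots>z_k>0$.
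\item These identifications make $\cO_\mu$ a module category over $\cC$. The functor $U\bt-$ is exact and biadjoint to $U^*\bt-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The space of flat correlators is finite dimensional and left exact in $N$, and it vanishes on all but finitely many blocks. Hence it is representable. If $M$ has a Verma flag, then $\Hom(U\bt M,-)$ is exact on modules with dual Verma flags, by Lemma \ref{bundle}. Embedding a dual Verma module in an injective object shows that $\operatorname{Ext}^1$ from $U\bt M$ to it vanishes. So $U\bt M$ has a Verma flag, and the rank formula gives the multiplicities.

(2) A composite of intertwining operators is a formal solution of a regular singular system in the normal crossing coordinates attached to $B$. It therefore converges, and it continues to the given contractible region. The resulting map on $\Hom(B,N)$ is injective, because the coefficients of each universal operator span its target. For projective $M$ and injective $N$ the dimensions agree, by (1) and Lemma \ref{bundle}. Both sides are left exact in $M$ and $N$, so the map is always bijective.

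(3) The case $k=2$ defines the associator. For $k=3$ all five bracketings are identified with the same space. As in \cite{KL,HLZ}, the identification of two adjacent bracketings is the associator: expand first in the variable that they share, and apply the case $k=2$ to each coefficient. The pentagon axiom follows. The last assertion follows from the rigidity of $\cC$.
\end{proof}

For integrable $M$ the module $U\bt M$ is integrable, and we recover the tensor structure of $\cC$. We suppress associators from now on.

\subsection{Monodromy}
The operator $\theta=\ee(L_0)$ is a natural automorphism of $\widehat\g$-modules. Put
\[
\sigma_{U,M}=\theta_{U\bt M}\,(\theta_U\bt\theta_M)^{-1}.
\]
Moving $z$ once around $0$ multiplies $\cY_{U,M}(\cdot,z)$ by $\sigma_{U,M}$. In Proposition \ref{fusion} (2), exchanging two adjacent points by a half turn acts by $\cR$. We have
\begin{align}
\sigma_{U_1,U_2\bt M}&=\cR_{U_2,U_1}\,(1\bt\sigma_{U_1,M})\,\cR_{U_1,U_2},\label{A}\\
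\sigma_{U_1,U_2\bt M}\,(1\bt\sigma_{U_2,M})&=\sigma_{U_1\bt U_2,M}\,\cR_{U_2,U_1}\cR_{U_1,U_2}.\label{B}
\end{align}
The first identity decomposes the loop of $z_1$ around both $z_2$ and $0$. The second follows from the definition of $\sigma$ and the balancing equation in $\cC$.

For $M$ of degree $d$ put $Z_M=q^{2m}\ee(sd)\,\sigma_{F^*,M}$. For $M=\MM(\mu+\beta)$, the formula for $\Delta$ shows that
\begin{equation}\label{eigen}
\begin{aligned}
\sigma_{F,M}&\text{ acts on the factor }\MM(\mu+\beta+\epsilon_i)\text{ by }\ee(s|\beta|)\,\tau_iq^{2\beta_i},\\
Z_M&\text{ acts on the factor }\MM(\mu+\beta-\epsilon_i)\text{ by }\tau_i^{-1}q^{2-2\beta_i}.
\end{aligned}
\end{equation}

We have $F^*\bt F=\one\oplus\VV_{\epsilon_1-\epsilon_m}$. Let $\sfi$ and $\sfp$ be the inclusion and projection of $\one$. Comparing conformal weights gives
\[
\ee(s)\,\cR_{F,F^*}\cR_{F^*,F}=1+(q^{-2m}-1)\,\sfi\sfp.
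\]
Put $\widetilde Z_M=\cR_{F,F^*}(1\bt Z_M)\cR_{F,F^*}^{-1}$. Then \eqref{A} becomes the following identity on $F^*\bt F\bt M$:
\begin{equation}\label{rankone}
\widetilde Z_M=Z_{F\bt M}\bigl(1+(q^{2m}-1)\,\sfi\sfp\bigr).
\end{equation}

\section{Periodicity of category $\cO$}\label{sec:periodicity}

Through $\Theta$ we regard $\cO'_{\mu'}$ as a module category over $\cC$. The signs in Lemma \ref{theta} cancel in \eqref{A} and \eqref{B}. So these identities also hold in $\cO'_{\mu'}$ and in the product $\cO_\mu\times\cO'_{\mu'}$. Put $S'=\MM'(\mu')$ and $\mathbf S=(S,S')$.

\subsection{Annular morphisms}
Let $T$ be one of $S,S',\mathbf S$, and let $A_1,A_2\in\cC$. Denote by $\cS_T(A_1,A_2)\subset\Hom(A_1\bt T,A_2\bt T)$ the span of the morphisms
\begin{equation}\label{elementary}
(g\bt1)\,(1_B\bt\sigma_{U,T})\,(f\bt1),\qquad A_1\xrightarrow{f}B\bt U\xrightarrow{g}A_2\ \text{ in }\cC.
\end{equation}
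We call its elements \emph{annular}. They include the morphisms of $\cC$ and, by \eqref{A}, all $\sigma_{U,A\bt T}$. They are stable under $1_A\bt-$.

\begin{lemma}\label{compose}
Annular morphisms are closed under composition.
\end{lemma}

\begin{proof}
By rigidity we may take $B=A_2\bt U^*$ and $g=1\bt\ev_U$ in \eqref{elementary}. Compose this morphism with a second one, built from $\sigma_{U_1,T}$. Up to outer identity factors and morphisms of $\cC$ at both ends, the result is
\[
\sigma_{U_1,T}\,(1\bt\ev_U)\,(1_{U_1\bt U^*}\bt\sigma_{U,T}).
\]
By naturality of $\sigma$ and \eqref{A}, this equals
\[
(1\bt\ev_U)\,\cR_{U^*,U_1}\,\bigl(1_{U^*}\bt\sigma_{U_1,U\bt T}(1\bt\sigma_{U,T})\bigr)\,\cR_{U_1,U^*}.
\]
By \eqref{B} it has the form \eqref{elementary}, with $U_1\bt U$ in place of $U$.
\end{proof}

\begin{lemma}\label{full}
Every morphism $A_1\bt S\to A_2\bt S$ is annular, and likewise for $S'$.
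\end{lemma}

\begin{proof}
We may assume that $A_1,A_2$ are simple of the same degree. After tensoring with a power of the invertible object $\VV_{(1,\dots,1)}$, both are summands of some $F^{\bt k}$. So it suffices to treat $\End(N_k)$, where $N_k=F^{\bt k}\bt S$. These modules are projective, and their Verma factors $\MM(\mu+\beta)$ have all $\beta_i\geq0$.

Let $J=\{\tau_i^{-1}q^{-2a}\mid 1\leq i\leq m,\ a\in\Z_{\geq0}\}$. Let $K_k\subset F^*\bt N_k$ be the sum of the generalized eigenspaces of $Z_{N_k}$ with eigenvalue in $J$. The projection $e_k$ onto $K_k$ is a polynomial in $Z_{N_k}$, hence annular. Since $\mu$ is reduced, the second eigenvalue in \eqref{eigen} lies in $J$ exactly when $\beta_i\geq1$. Thus $K_0=0$, and the kernel of $e_k$ lies in blocks of weights $\mu+\gamma$ with some $\gamma_i=-1$. In particular, every morphism $N_{k-1}\to F^*\bt N_k$ has image in $K_k$.

We claim that for $k\geq1$ the module $K_k$ is the sum of the images of finitely many annular morphisms $g_j\colon N_{k-1}\to F^*\bt N_k$. Let $Q\subset F^*\bt F\bt N_{k-1}$ be the sum of the images of the maps $Z_{N_k}^j\,\sfi$ for $j\geq0$. By \eqref{rankone}, both $Z_{N_k}$ and $\widetilde Z_{N_{k-1}}$ preserve $Q$, and they agree on the quotient by $Q$. Their generalized eigenspaces therefore have the same images in this quotient. Hence
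\[
K_k=e_kQ+e_k\,\cR_{F,F^*}(F\bt K_{k-1}).
\]
The claim follows by induction from $K_0=0$, since $F\bt-$ is exact.

Now let $f\colon N_{k-1}\to F^*\bt N_k$ be any morphism. By projectivity $f=\sum_jg_jf_j$ with $f_j\in\End(N_{k-1})$. The adjunction $\End(N_k)\simeq\Hom(N_{k-1},F^*\bt N_k)$ preserves annular morphisms in both directions. Since $\End(N_0)=\C$, induction on $k$ finishes the proof.
\end{proof}

\subsection{Closed annular morphisms}
For an endomorphism $f$ of $F\bt M$, call $\sfp(1_{F^*}\bt f)\sfi\in\End(M)$ its \emph{partial trace}. Let $b_j\in\End(S)=\C$ be the partial trace of $\sigma_{F,S}^j$, for $j\in\Z$. Define $b_j'$ in the same way for $S'$.

\begin{lemma}\label{bubblelemma}
We have $b_j=b_j'$ for all $j$.
\end{lemma}

\begin{proof}
The space $H=\Hom(S,F^*\bt F\bt S)$ has dimension $m$. The operators $Z=Z_{F\bt S}$ and $\widetilde Z=\widetilde Z_S$ act on it by composition. Filter $F\bt S$ and $F^*\bt S$ by Verma modules, and use that $\Hom(S,-)$ is exact. By \eqref{eigen}, the characteristic polynomials of $Z$ and $\widetilde Z$ are $\prod_i(u-\tau_i^{-1})$ and $\prod_i(u-q^2\tau_i^{-1})$. The operator $\sfi\sfp$ has rank one on $H$, so \eqref{rankone} gives
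\begin{equation}\label{bubbles}
\prod_{i=1}^m\frac{u-q^2\tau_i^{-1}}{u-\tau_i^{-1}}=1-(q^{2m}-1)\,\sfp\,(u-Z)^{-1}Z\,\sfi.
\end{equation}
Applying \eqref{B} to $\sfi$ gives $Z(1\bt\sigma_{F,S})\sfi=\sfi$. The two operators commute by naturality, so $b_j=\sfp Z^{-j}\sfi$. Expanding \eqref{bubbles} at $u=0$ and at $u=\infty$ expresses every $b_j$ through $q^2$ and the $\tau_i$. These are the same at both levels.
\end{proof}

\begin{lemma}\label{closed}
The algebra $\cS_{\mathbf S}(\one,\one)\subset\C\times\C$ is the diagonal.
\end{lemma}

\begin{proof}
Decompose $B$ and $U$ in \eqref{elementary} into simple objects. This shows that the algebra is spanned by elements $z_\lambda$, obtained from $U=\VV_\lambda$, $B=U^*$ and nonzero $f,g$.

Let $\mathsf H_k\subset\End(F^{\bt k}\bt\mathbf S)$ be generated by $X^{\pm1}$, where $X=1\bt\sigma_{F,\mathbf S}$, and by the braidings $T_1,\dots,T_{k-1}$, numbered outwards from $\mathbf S$. By \eqref{A} and naturality, $X$ commutes with $T_1XT_1$. So, after rescaling the $T_i$, the algebra $\mathsf H_k$ is a quotient of the affine Hecke algebra. By Lambropoulou's inductive basis \cite{La}, it is spanned by the elements $aT_{k-1}b$ and $aX_k^j$, where $a,b\in\mathsf H_{k-1}$, $j\in\Z$ and
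\[
X_k=T_{k-1}\cdots T_1\,X\,T_1^{-1}\cdots T_{k-1}^{-1}.
\]
The partial trace of $T_{k-1}$ is a scalar computed in $\cC$. By naturality of the braiding, the partial trace of $X_k^j$ is $(b_j,b_j')$, which is a scalar by Lemma \ref{bubblelemma}. Hence partial trace maps $\mathsf H_k$ to $\mathsf H_{k-1}$, where $\mathsf H_0$ is the diagonal.

Suppose that all $\lambda_i\geq0$, and put $k=|\lambda|$. By quantum Schur--Weyl duality, $\VV_\lambda$ is the image of an idempotent $e$ in the algebra generated by the $T_i$. By \eqref{A} and \eqref{B}, the element $e\,\sigma_{F^{\bt k},\mathbf S}$ lies in $\mathsf H_k$. Its $k$-fold partial trace is a nonzero multiple of $z_\lambda$. So $z_\lambda$ is diagonal.

In general $\VV_\lambda=L\bt U$, with $U$ as in the previous paragraph and $L=\VV_{(-j,\dots,-j)}$. The module $L\bt S$ is a Verma module, and $\sigma_{L,S}$ is the scalar $(q^{m(m-1)}\tau_1\cdots\tau_m)^{-j}$. This scalar is the same for $S'$. By \eqref{A} and \eqref{B}, $\sigma_{L\bt U,\mathbf S}$ is this scalar times $1\bt\sigma_{U,\mathbf S}$. So $z_\lambda$ is diagonal again.
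\end{proof}

Let $\mathcal P\subset\cO_\mu$ and $\mathcal P'\subset\cO'_{\mu'}$ be the subcategories of projective-injective objects.

\begin{proposition}\label{projinj}
There is an equivalence $\Xi\colon\mathcal P\to\mathcal P'$ of $\cC$-module categories that preserves $\sigma$ and sends $S$ to $S'$.
\end{proposition}

\begin{proof}
By Lemma \ref{full}, $\cS_{\mathbf S}(A_1,A_2)$ projects onto both $\Hom(A_1\bt S,A_2\bt S)$ and $\Hom(A_1\bt S',A_2\bt S')$. We claim that both projections are injective.

Suppose that $(0,g')$ is annular and $g'\neq0$. By rigidity we may assume $A_2=\one$. Since $S'$ is simple and projective, there is $f'$ with $g'f'=1$. By Lemma \ref{full}, some pair $(f,f')$ is annular. Then $(0,1)=(0,g')(f,f')$ is annular, which contradicts Lemma \ref{closed}. The other projection is treated in the same way.

Thus $\cS_{\mathbf S}$ is the graph of a fully faithful module functor $A\bt S\mapsto A\bt S'$ that preserves $\sigma$. The objects $A\bt S$ are projective and injective, and every block meets one of them. By Lemma \ref{blocks}, their direct summands exhaust $\mathcal P$. The same holds for $\mathcal P'$.
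\end{proof}

\subsection{Extension to category $\cO$}

\begin{lemma}\label{generate}
Consider the modules $U\bt\MM(\mu+\gamma)$ with $U\in\cC$ and $\gamma$ dominant. Every indecomposable projective object of $\cO_\mu$ is a summand of one of them. The classes of their block components span the Grothendieck group.
\end{lemma}

\begin{proof}
Fix a block. Choose $\lambda\in\Z^m$ such that $\lambda_i>\lambda_j$ whenever $i\prec j$, and such that $\beta+\lambda$ is dominant for all $\beta$ in the block. Let $U$ be the Weyl module whose top space has extremal weight $-\lambda$.

The module $U\bt\MM(\mu+\beta+\lambda)$ is projective. It contains $\MM(\mu+\beta)$ once, and its other Verma factors $\MM(\mu+\gamma)$ satisfy $(\gamma|\lambda)>(\beta|\lambda)$. The spanning statement follows by triangularity. By BGG reciprocity, the top Verma factor of an indecomposable projective has strictly smaller pairing with $\lambda$ than its other factors. So the projective cover of $\LL(\mu+\beta)$ is a summand.
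\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Let $\mathcal Q\subset\cO_\mu$ be the full subcategory of kernels of morphisms in $\mathcal P$. The objects of $\mathcal P$ are injective. Hence $N\mapsto\Hom(N,-)|_{\mathcal P}$ is an anti-equivalence from $\mathcal Q$ to the category of finite length $\mathcal P$-modules. Since $U\bt-$ is exact, the rule $\Ker f\mapsto\Ker\Xi f$, where $\Ker$ denotes the kernel, extends Proposition \ref{projinj} to a module equivalence $\mathcal Q\to\mathcal Q'$. It preserves $\sigma$ by naturality.

There is one simple $\mathcal P$-module for each block. By Lemma \ref{blocks}, it corresponds to the dominant Verma module of that block. So $\Xi$ matches the dominant Verma modules at the two levels. By Lemma \ref{generate}, it restricts to an equivalence between the categories of all projective objects. Taking cokernels extends this restriction to a module equivalence $\Xi\colon\cO_\mu\to\cO'_{\mu'}$ that preserves $\sigma$.

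It remains to match the labels. The eigenvalues in \eqref{eigen} are the same at both levels, and they determine the block reached from a given block by $F\bt-$ or $F^*\bt-$. Starting from $\Xi S=S'$, we find that $\Xi$ sends the block of $\mu+\beta$ to that of $\mu'+\beta$. Thus $\Xi\MM(\mu+\beta)\simeq\MM'(\mu'+\beta)$ for dominant $\beta$.

The linear map $[\MM(\mu+\beta)]\mapsto[\MM'(\mu'+\beta)]$ commutes with $U\bt-$ and with block projections. It agrees with $[\Xi]$ for dominant $\beta$, and hence everywhere by Lemma \ref{generate}. An indecomposable projective is determined by its lowest Verma factor. So $\Xi$ matches the projective covers with equal labels, and therefore the simple modules.
\end{proof}

\section{The convolution functor}\label{sec:convolution}

Let $\overline\cO_\mu$ and $\overline\cC$ be the categories of unions of objects of $\cO_\mu$ and $\cC$. The functors $\bt$, $\Xi$ and $\Theta$ extend to them. Everything in the next two subsections also holds with $(\cO_\mu,\Xi)$ replaced by $(\cC,\Theta)$, with the same proofs.

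\subsection{Fields}
Let $U\in\overline\cC$ and $M,N\in\overline\cO_\mu$. A \emph{field} is a linear map $Y\colon U\otimes M\to N(\!(z)\!)$ that satisfies the Jacobi identity with the currents of $\g$. No derivative property is required. A field is determined by its restriction to the top space of $U$.

For $U,M$ of finite length, let $D$ be the solution of $\ee(D)=\sigma_{U,M}$ that is a polynomial in $\sigma_{U,M}$ and has eigenvalues with real part in $[0,1)$. It is natural in $U$ and $M$, and $\Xi(D)=D'$. The operator $z^{-D}\cY_{U,M}(\cdot,z)$ is single valued, so it is a field.

\begin{lemma}\label{fields}
Let $U,M$ have finite length. Every field $U\otimes M\to N(\!(z)\!)$ has the form
\[
Y(\cdot,z)=\phi(z)\,\cY_{U,M}(\cdot,z),\qquad \phi(z)=\xi(z)z^{-D},
\]
for a unique $\xi(z)\in\Hom(U\bt M,N)(\!(z)\!)$. Every $\xi(z)$ occurs.
\end{lemma}

\begin{proof}
Let $N_0$ have finite length, and let $f$ run through a basis of $\Hom(U\bt M,N_0)$. The correlators $fz^{-D}\cY_{U,M}$ take values in $\C[z^{\pm1}]$. At each point of $\C^\times$ they form a basis of the dual of the fiber of $\cH(U;M,N_0)$. So they form a basis of the dual module.

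For a vector space $W$, a field into $N_0\otimes W$ gives a correlator with values in $W(\!(z)\!)$. Expanding it in this basis proves the lemma for $N=N_0\otimes W$. Each block component of a general $N$ is the kernel of a map between finite sums of such modules. Both sides are left exact in $N$, and only the finitely many blocks meeting $U\bt M$ contribute.
\end{proof}

Define the \emph{transform} of $Y$ by
\[
Y'(\cdot,z)=\Xi(\phi(z))\,\cY'_{\Theta U,\Xi M}(\cdot,z).
\]
This gives a bijection onto the fields $\Theta U\otimes\Xi M\to(\Xi N)(\!(z)\!)$, natural in $U$, $M$ and $N$. By restriction to submodules of finite length, it extends to all $U$ and $M$.

\subsection{The Jacobi identity}
Let $U_1,U_2\in\cC$ have degrees $d_1,d_2$. Let $A\in\overline\cC$ and $M,N_1,N_2,N\in\overline\cO_\mu$. Consider six fields
\begin{align*}
Y_1&\colon U_1\otimes N_1\to N(\!(z)\!),&Y_2&\colon U_2\otimes M\to N_1(\!(w)\!),\\
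Y_3&\colon U_2\otimes N_2\to N(\!(w)\!),&Y_4&\colon U_1\otimes M\to N_2(\!(z)\!),\\
Y_5&\colon A\otimes M\to N(\!(w)\!),&Y_6&\colon U_1\otimes U_2\to A(\!(x)\!).
\end{align*}
We say that they satisfy the Jacobi identity with sign $\varepsilon=\pm1$ if, for all $u_i\in U_i$,
\begin{multline*}
x^{-1}\delta\Bigl(\frac{z-w}x\Bigr)Y_1(u_1,z)Y_2(u_2,w)-\varepsilon\,x^{-1}\delta\Bigl(\frac{w-z}{-x}\Bigr)Y_3(u_2,w)Y_4(u_1,z)\\
=w^{-1}\delta\Bigl(\frac{z-x}w\Bigr)Y_5\bigl(Y_6(u_1,x)u_2,w\bigr).
\end{multline*}
The transform of $Y_6$ is taken with respect to $\Theta$.

\begin{proposition}\label{Jacobi}
The $Y_i$ satisfy the Jacobi identity with sign $\varepsilon$ if and only if the $Y_i'$ satisfy it with sign $(-1)^{rd_1d_2}\varepsilon$.
\end{proposition}

\begin{proof}
Morphisms from $N$ to modules of finite length separate points. By naturality we may therefore assume that $M$ and $N$ have finite length. Put $\cH=\cH(U_1,U_2;M,N)$, and let $\cH'$ be its counterpart at the shifted level. The ring
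\[
R=\C[\![z,w]\!][z^{-1},w^{-1},(z-w)^{-1}]
\]
embeds in $K_1=\C(\!(z)\!)(\!(w)\!)$, in $K_2=\C(\!(w)\!)(\!(z)\!)$ and, with $x=z-w$, in $K_3=\C(\!(w)\!)(\!(x)\!)$. The three composites in the Jacobi identity define correlators $\Omega_a\colon\cH\to K_a$ for $a=1,2,3$. By the usual formal calculus \cite{FHL}, the identity holds if and only if $\Omega_1$, $\varepsilon\Omega_2$ and $\Omega_3$ are the expansions of one correlator $\cH\to R$.

We first compare the two bundles. By Proposition \ref{fusion}, the flat correlators on $z>w>0$ form the space $H=\Hom(U_1\bt U_2\bt M,N)$. The fundamental group of $\{(z,w)\in(\C^\times)^2\mid z\neq w\}$ is generated by three loops, which act on $H$ through
\[
1\bt\sigma_{U_2,M},\qquad\sigma_{U_1,U_2\bt M},\qquad\cR_{U_2,U_1}\cR_{U_1,U_2}.
\]
Main Theorem 2 shows that $\Xi\colon H\to H'$ is an isomorphism of local systems. By Lemma \ref{bundle} and the Riemann--Hilbert correspondence \cite{De}, it is induced by an algebraic isomorphism $\Gamma\colon\cH'\to\cH$.

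Write $\Omega_{a,f}$ for the flat correlator obtained by composing a morphism $f$ with universal intertwining operators in the $a$-th pattern. Then
\begin{equation}\label{Gamma}
\Omega_{a,f}\circ\Gamma=\varepsilon_a\,\Omega'_{a,\Xi f},\qquad\varepsilon_1=\varepsilon_3=1,\quad\varepsilon_2=(-1)^{rd_1d_2}.
\end{equation}
For $a=1$ this is the definition of $\Gamma$. For $a=3$ it holds because $\Xi$ respects associators. For $a=2$ it follows by continuation along a half turn, using Lemma \ref{theta}. The entries of $\Gamma$ are rational functions. So \eqref{Gamma} is also an identity of series in the ring $\widehat K_a$ obtained from $K_a$ by adjoining complex powers and logarithms of its two variables.

Let $\phi_i$ be the coefficient of $Y_i$ given by Lemma \ref{fields}. Naturality of the universal operators shows that $\Omega_a=\Omega_{a,\Phi_a}$, extended linearly over $\widehat K_a$, where
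\[
\Phi_1=\phi_1(z)\,(1\bt\phi_2(w)),\quad\Phi_2=\phi_3(w)\,(1\bt\phi_4(z)),\quad\Phi_3=\phi_5(w)\,(\phi_6(x)\bt1).
\]
Each $\Phi_a$ lies in a finite dimensional space of morphisms tensored with $\widehat K_a$. For instance, naturality of $D$ writes $\Phi_1$ as an element of $H\otimes K_1$ times $z^{-D}w^{-1\bt D}$, where the two operators $D$ belong to $(U_1,U_2\bt M)$ and $(U_2,M)$.

The corresponding series for the $Y_i'$ are the $\Xi\Phi_a$. So \eqref{Gamma} gives $\Omega_a\circ\Gamma=\varepsilon_a\Omega'_a$. Composition with $\Gamma$ is a bijection on $R$-valued correlators and commutes with the three expansions. The assertion follows.
\end{proof}

\subsection{Vertex superalgebras and their modules}
Let $V$ be a vertex superalgebra that contains the affine vertex algebra of level $(h,s)$ and is integrable over it. Write
\[
V=\bigoplus_\lambda\VV_\lambda\otimes C_\lambda,\qquad V'=\Theta V=\bigoplus_\lambda\VV'_\lambda\otimes C_\lambda.
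\]
Let $\cO_\mu(V)$ be the category of $\Z_2$-graded weak $V$-modules that lie in $\overline\cO_\mu$, with even morphisms. For $M\in\cO_\mu(V)$ put $M'=\Xi M$. For an integrable $V$-module, such as $V$ itself, put $M'=\Theta M$.

The module $M'$ inherits a parity from $M$, which we denote by $\bar v$. Give a vector $v\in M'$ of degree $d(v)$ the \emph{new parity} $\bar v+rd(v)$. The structure map $Y_M$ is a field, and we define
\begin{equation}\label{newfield}
Y_{M'}(a,z)v=(-1)^{rd(a)\bar v}\,(Y_M)'(a,z)v\qquad(a\in V',\ v\in M').
\end{equation}

Suppose that $V$ has a conformal vector $\omega$ for which the currents are primary of weight one. Then $\omega^C=\omega-\omega^{\mathrm{Sug}}$ lies in $C_0$, and we give $V'$ the conformal vector $\omega'=\omega^{\mathrm{Sug}\prime}+\omega^C$. Let $M\in\cO_\mu(V)$ be such that $L_0^C$ is locally finite and its generalized eigenspaces in each block have finite length. Write the class of the generalized $\delta$-eigenspace as $\sum_\beta b_{\beta,\delta}[\MM(\mu+\beta)]$. The \emph{branching functions} of $M$ are $b_\beta(\sq)=\sum_\delta b_{\beta,\delta}\sq^\delta$.

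\begin{theorem}\label{general}
With the new parity and \eqref{newfield}, $V'$ is a vertex superalgebra, and $M\mapsto M'$ is an equivalence $\cO_\mu(V)\simeq\cO_{\mu'}(V')$. In the conformal case it preserves branching functions. Moreover, for integrable $M_1$ and $M_2,M_3\in\cO_\mu(V)$ it induces isomorphisms
\[
I_V\binom{M_3}{M_1\ M_2}\simeq I_{V'}\binom{M_3'}{M_1'\ M_2'}.
\]
\end{theorem}

\begin{proof}
We begin with the signs. Let $a_1,a_2$ have degrees $d_1,d_2$. Formula \eqref{newfield} multiplies both the product $Y(a_1,z)Y(a_2,w)v$ and the iterate by $(-1)^{r(d_1\bar a_2+(d_1+d_2)\bar v)}$. It multiplies the reversed product by $(-1)^{r(d_2\bar a_1+(d_1+d_2)\bar v)}$. By Proposition \ref{Jacobi}, the Jacobi identity with sign $(-1)^{\bar a_1\bar a_2}$ for $Y_M$ is therefore equivalent to the Jacobi identity for $Y_{M'}$ with sign
\[
(-1)^{\bar a_1\bar a_2+rd_1d_2+rd_1\bar a_2+rd_2\bar a_1}=(-1)^{(\bar a_1+rd_1)(\bar a_2+rd_2)}.
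\]
This is the sign required by the new parity.

The action of $\VV_0\otimes\one$ is the field whose coefficient $\phi$ is the unit isomorphism, and $\Xi$ preserves that isomorphism. So the vacuum acts as the identity on $M'$, and the currents act by the given $\widehat\g$-module structure. Likewise, a mode of $C_0$ acts on $M'$ by $\Xi$ of its action on $M$.

For the creation axiom, write the translation operator of $V$ as $L_{-1}^{\mathrm{Sug}}+T$, with $T$ acting on the $C_\lambda$. The restriction of $Y_V$ to $(\VV_\lambda\otimes c)\otimes\VV_0$ has coefficient $\phi(z)=1\otimes e^{zT}c$. Hence
\[
Y_{V'}(u\otimes c,z)\one=e^{zL_{-1}^{\mathrm{Sug}}}u\otimes e^{zT}c.
\]
Taking $M=V$, we conclude that $V'$ is a vertex superalgebra.

The transform is a bijection on fields, and all the implications above are reversible. Thus $V$-module structures on $M$ correspond bijectively to $V'$-module structures on $\Xi M$. By naturality, module homomorphisms correspond as well. This proves the equivalence. The statement on branching functions follows because $L_0^C$ acts on $M'$ by $\Xi(L_0^C)$ and $[\Xi]$ preserves the classes of Verma modules.

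Finally, write an even logarithmic intertwining operator as
\[
\sum_{\alpha,j}z^\alpha(\log z)^j\,Y_{\alpha,j},
\]
where $\alpha$ runs through representatives of $\C/\Z$ and each $Y_{\alpha,j}$ has integral powers of $z$. The Jacobi identity holds for the sum if and only if it holds for each $Y_{\alpha,j}$, and these are then fields. Transform them by \eqref{newfield}. Proposition \ref{Jacobi} applies with $A=M_1$, $N_1=N=M_3$ and $M=N_2=M_2$.

The universal operators satisfy the derivative property for $L_{-1}^{\mathrm{Sug}}$. In terms of the total coefficient $\phi$, the $L_{-1}$-derivative property therefore reads $\partial_z\phi=\phi\circ(L_{-1}^C\bt1)$. This equation is preserved by $\Xi$. Odd intertwining operators reduce to even ones by reversing the parity of $M_3$.
\end{proof}

\subsection{Relation to relative semi-infinite cohomology}
Let $\mathcal D$ be the algebra of chiral differential operators on $GL_m$ with commuting affine subalgebras of levels $(-h,-s)$ and $(h,s)$. We use two known facts \cite{AG,Zh,Ar}. First, $\mathcal D$ is simple, and it is the sum of the modules $\VV^{(-h,-s)}_{\lambda^*}\otimes\VV_\lambda$, where $\lambda^*$ is the highest weight of the dual representation. Second, for integrable $V$, the relative semi-infinite cohomology for the diagonal action on $V$ and the first factor satisfies
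\[
\relcoh(V\otimes\mathcal D)\simeq V
\]
as vertex superalgebras. This isomorphism identifies the second affine subalgebra of $\mathcal D$ with that of $V$.

Apply Theorem \ref{general} to the second affine subalgebra. We obtain a vertex superalgebra
\begin{equation}\label{kernel}
\mathfrak A^r=\mathcal D'=\bigoplus_\lambda\VV^{(-h,-s)}_{\lambda^*}\otimes\VV^{(h+r,s)}_\lambda,
\end{equation}
whose $\lambda$-th summand has parity $r|\lambda|$. It is simple, because the transform matches ideals. This is the kernel vertex superalgebra, which Moriwaki \cite{Mo} constructs by the same kind of twist.

\begin{proposition}\label{BRST}
There is an isomorphism of vertex superalgebras $V'\simeq\relcoh(V\otimes\mathfrak A^r)$ that identifies the affine subalgebras of level $(h+r,s)$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the ghost superalgebra. Regard $V\otimes\mathcal D\otimes\mathcal E$ as an integrable vertex superalgebra over the second affine subalgebra of $\mathcal D$. Its transform is $V\otimes\mathfrak A^r\otimes\mathcal E$, since the sign in \eqref{newfield} is the Koszul sign of this tensor product.

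The differential and the operators defining the relative subcomplex are modes of elements of the commutant. They act only on multiplicity spaces, and the transform does not change them. The transform is exact and natural, so it commutes with taking relative cohomology. Hence
\[
\relcoh(V\otimes\mathfrak A^r)\simeq\relcoh(V\otimes\mathcal D)'\simeq V'.\qedhere
\]
\end{proof}

\section{Hook-type $\W$-superalgebras}\label{sec:hook}

\subsection{Equivalence of categories}
Let $\psi\notin\Q$ and $r=1$. With the conformal vector of the Dynkin grading, $\W^+$ has finite dimensional weight spaces, and the currents of $\g$ are primary. The action of $\g$ integrates to $GL_m$, and the level is given by \eqref{hooklevel} \cite{CL}. So $\W^+$ is integrable. The pair $(h+1,s)$ is also a level, since $h+1+ms=n\psi/(n\psi-n-m)\neq0$.

\begin{proof}[Proof of Main Theorem 1]
The Main Theorem of \cite{CLNS} states that, for $\psi\notin\Q$,
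\[
\W^-\simeq\relcoh(\W^+\otimes\mathfrak A^1).
\]
Its proof uses only that the kernel is a simple vertex superalgebra with the decomposition and parity of \eqref{kernel}. By Proposition \ref{BRST} we get $\W^-\simeq(\W^+)'$. We use this isomorphism to fix the currents and the conformal vector of $\W^-$.

All three assertions now follow from Theorem \ref{general}. Every coset occurs on each side, because \eqref{match} is a bijection between reduced weights.
\end{proof}

Consider a lower bounded weight module of $\W^\pm$ on which the positive root vectors of $\g$ act locally nilpotently, for example a highest weight module. Each of its finitely generated $\widehat\g$-submodules has a finite filtration by highest weight modules. These have finite length, since the blocks are finite. So all such modules are covered by Main Theorem 1.

\subsection{Affine $\sll_{m+1}$}
Let $n=1$. Then $\W^+$ is the affine vertex algebra of $\sll_{m+1}$ at level $\psi-m-1$. We identify its Cartan subalgebra with $\mathfrak h$ so that the root vector $e_{i,m+1}$ has weight $\epsilon_i$. Let $\widetilde\MM(\nu)$ be its Verma module of highest weight $\nu$, and let $\delta(\nu)$ be the lowest conformal weight of this module.

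Put $y_i=e^{\epsilon_i}$ and $(x)_\infty=\prod_{j\geq0}(1-x\sq^j)$. The character of $\MM(\nu)$ is $\sq^{\Delta(\nu)}e^\nu/\mathsf R$, where
\[
\mathsf R=(\sq)_\infty^m\prod_{i<j}(y_j/y_i)_\infty(\sq y_i/y_j)_\infty.
\]

\begin{corollary}\label{characters}
The functor $M\mapsto M'$ embeds the finite length part of category $\cO$ of $\widehat\sll_{m+1}$, with weights in $\mu+\Z^m$, exactly and fully faithfully into the lower bounded $\W^-$-modules. It preserves simplicity. For $\gamma\in\Z^m$,
\[
\ch\widetilde\MM(\mu+\gamma)'=\frac{\sq^{\delta'}e^{\mu'+\gamma}}{\mathsf R\,(\sq)_\infty^m}\prod_{i=1}^m\bigl(-y_i^{-1}\sq^{\frac12-a_i}\bigr)_\infty\bigl(-y_i\sq^{\frac32+a_i}\bigr)_\infty,
\]
where $a_i=\gamma_i+\frac{m-1}2$ and $\delta'=\delta(\mu+\gamma)+\Delta'(\mu'+\gamma)-\Delta(\mu+\gamma)$.
\end{corollary}

\begin{proof}
As a $\widehat\g$-module, $\widetilde\MM(\nu)$ is filtered by Verma modules, and
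\[
\mathsf R\,\ch\widetilde\MM(\nu)=\sq^{\delta(\nu)}e^\nu\prod_{i=1}^m\frac1{(y_i^{-1})_\infty(\sq y_i)_\infty}.
\]
The classical partial fraction expansion of the reciprocal of a theta function gives
\[
\frac{(\sq)_\infty^2}{(y^{-1})_\infty(\sq y)_\infty}=\sum_{j\in\Z}y^{-j}\sum_{p\geq0}(-1)^p\sq^{\frac{p(p+1)}2+pj}.
\]
By \eqref{match}, the difference $\Delta'(\mu'+\beta)-\Delta(\mu+\beta)$ equals $\frac12\sum_i\bigl(\beta_i^2+(m-1)\beta_i\bigr)$ plus a constant. Branching functions are preserved. So, apart from the prefactor, passing to $M'$ multiplies the coefficient of $y_i^{-j}$ by $\sq^{j^2/2-a_ij}$.

Substitute $l=j+p$ and write $y=y_i$, $a=a_i$. The $i$-th factor becomes
\[
\frac1{(\sq)_\infty^2}\sum_{l\in\Z}\sq^{\frac{l^2}2-al}y^{-l}\sum_{p\geq0}\bigl(-y\sq^{a+\frac12}\bigr)^p
=\frac{\bigl(-y^{-1}\sq^{\frac12-a}\bigr)_\infty\bigl(-y\sq^{\frac32+a}\bigr)_\infty}{(\sq)_\infty},
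\]
by the Jacobi triple product identity. This proves the formula, which shows that $\widetilde\MM(\nu)'$ is lower bounded. Every simple module in category $\cO$ is a quotient of a Verma module, so the other assertions follow from Main Theorem 1.
\end{proof}

At irrational level, the class of a simple highest weight module of $\widehat\sll_{m+1}$ is a finite combination of Verma classes. The coefficients are given by Kazhdan--Lusztig polynomials of a product of symmetric groups \cite{Fi}. The same combination of the products in Corollary \ref{characters} is the character of the corresponding simple $\W^-$-module. For $m=1$ the product would be the character of a twisted chiral Verma module of the $\mathcal N=2$ algebra, in agreement with \cite{FST}.

\providecommand{\Ker}{\operatorname{Ker}}

\end{document}
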